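# A short proof of Zhou's formula for the integral of three Legendre functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou evaluated $\int_{-1}^1P_\nu(x)^2P_\nu(-x)\,dx$ in gamma functions for every complex $\nu$. We give a proof of about one page. Differentiating two explicit cubics gives a recurrence in $\nu$, and Liouville's theorem then determines the integral from its value at $\nu=0$. No hypergeometric summation, Bessel asymptotics or computer algebra is used. We also derive Zhou's two companion results, a finite Hilbert transform and Wan's elliptic-integral identity, from Cauchy's theorem.

## 1. Results and earlier proofs

Let $P_\nu(z)={}_2F_1\!\left(-\nu,\nu+1;1;\frac{1-z}{2}\right)$ be the Legendre function, and put
$$
T(\nu)=\int_{-1}^1P_\nu(x)^2P_\nu(-x)\,dx,\qquad
G(\nu)=\Gamma\!\left(\tfrac\nu2+1\right)^2\Gamma\!\left(\tfrac\nu2+\tfrac56\right)\Gamma\!\left(\tfrac\nu2+\tfrac76\right).
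$$
The main theorem of Zhou [1] is the following.

**Theorem 1.** *For every $\nu\in\mathbb C$,*
$$
T(\nu)=\frac{1+2\cos\pi\nu}{3}\,
\frac{\pi\,\Gamma\!\left(\frac{\nu+1}2\right)\Gamma\!\left(\frac{3\nu+2}2\right)}
{\Gamma\!\left(\frac{1-\nu}2\right)^2\Gamma\!\left(\frac{\nu+2}2\right)^3\Gamma\!\left(\frac{3\nu+3}2\right)},
\tag{1}
$$
*where the right side is read as a limit at its removable singularities. Equivalently,*
$$
T(\nu)=\frac{4\pi^3}{3\sqrt3}\cdot\frac1{G(\nu)\,G(-1-\nu)}.
\tag{2}
$$

The abstract of [1] announces two further results.

**Theorem 2.** *For $\nu\in\mathbb C\setminus\mathbb Z$ and $-1<x<1$,*
$$
\operatorname{p.v.}\int_{-1}^1\frac{2P_\nu(\xi)P_\nu(-\xi)}{\pi(x-\xi)}\,d\xi
=\frac{P_\nu(x)^2-P_\nu(-x)^2}{\sin\pi\nu}.
$$

**Theorem 3.** *Let $K=K(k)$ be the complete elliptic integral of the first kind, and let $K'=K(\sqrt{1-k^2})$. With all integrals taken over $0<k<1$,*
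$$
\frac{\Gamma(\frac14)^8}{128\pi^2}
=\int K'^3=6\int kK^2K'=3\int K^2K'=2\int KK'^2=\frac{10}3\int K^3=5\int kK^3 .
$$

The first two equalities in Theorem 3 were conjectured by Wan [4].

### Earlier proofs

I know of two earlier treatments of Theorem 1, both by Zhou.

The original proof [1, Proposition 2.1] goes through the two-parameter integral $\int_{-1}^1P_\mu(x)P_\nu(x)P_\nu(-x)\,dx$. It evaluates this at integer degrees and interpolates with Dougall's expansion. It then matches the values and first derivatives of the two sides of (1) at every integer. Finally it finds the leading asymptotics of $T$ on large contours, using uniform Bessel approximations and three integrals of triple products of Bessel functions.

The later paper [3, §§5.1–5.2] re-derives the main results of [1] by what it describes as "automated manipulations of generalized hypergeometric series". My comparison with [3] rests on that description. Cantarini [7] and Campbell [8] give applications and related integrals.

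Theorem 2 has two proofs in [1]. One uses recurrences for Legendre moments. The other uses Mellin inversion and the Hardy–Poincaré–Bertrand formula.

Theorem 3 is proved in [1] by pairing two Hilbert transforms. Rogers, Wan and Zucker [5] evaluated $\int K'^3$ using a weight 5 modular form and a lattice sum. Bao [6] obtains relations among such moments from period polynomials. These modular proofs concern only the degree $\nu=-\frac12$.

### What is new

The theorems are known. The contribution is the proof of Theorem 1 in §2, which rests on three observations.

1. A two-term recurrence for $T$ can be read off from one explicit derivative. No second degree $\mu$ and no series for $T$ is needed.
2. In the form (2), the product $G(\nu)G(-1-\nu)$ has no poles on a full period strip. No zeros or derivatives have to be matched.
3. The inequality $|\cos w|\le e^{|\operatorname{Im}w|}$ gives all the growth information needed about $T$.

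The only integral evaluated directly is $T(0)=\int_{-1}^1dx=2$.

Combining a recurrence with a growth bound is classical, as in Wielandt's characterization of the gamma function [9]. Zhou [2] used this strategy for a different, weighted integral, with a longer elimination, a separate analysis of zeros, and Bessel asymptotics.

Sections 3 and 4 treat Theorems 2 and 3 by standard contour methods. No result of [1]–[8] is used in any proof below.

## 2. Proof of Theorem 1

By its definition, $P_\nu(z)$ is entire in $\nu$ and holomorphic for $z\notin(-\infty,-1]$, and
$$
P_\nu(1)=1,\qquad P_0=1,\qquad P_{-1-\nu}=P_\nu .
$$
We use two textbook formulas [10, 14.10.5 and 14.12.1], valid for all $\nu\in\mathbb C$:
$$
(1-x^2)P_\nu'(x)=\nu\bigl(P_{\nu-1}(x)-xP_\nu(x)\bigr)\qquad(-1<x<1),
\tag{3}
$$
$$
P_\nu(\cos\theta)=\frac2\pi\int_0^\theta\frac{\cos\left((\nu+\frac12)\beta\right)}{\sqrt{2(\cos\beta-\cos\theta)}}\,d\beta\qquad(0<\theta<\pi).
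\tag{4}
$$

### Step 1. A bound

Since $|\cos w|\le e^{|\operatorname{Im}w|}$, formula (4) gives
$$
|P_\nu(\cos\theta)|\le e^{\theta|\operatorname{Im}\nu|}\,P_{-1/2}(\cos\theta).
$$
The function $P_{-1/2}(\cos\theta)=\frac2\pi K(\sin\frac\theta2)$ grows only logarithmically as $\theta\to\pi$. So $P_\nu(x)$ grows at most logarithmically as $x\to-1$, locally uniformly in $\nu$. Hence $T$ is entire. Because $2\theta+(\pi-\theta)\le2\pi$, we also get
$$
|T(\nu)|\le T(-\tfrac12)\,e^{2\pi|\operatorname{Im}\nu|}.
\tag{5}
$$

### Step 2. A recurrence

Let $t$ be a parameter, and put
$$
a=P_\nu(x)+tP_\nu(-x),\qquad b=P_{\nu-1}(x)-tP_{\nu-1}(-x).
$$
With primes denoting $d/dx$, we have
$$
(1-x^2)a'=\nu(b-xa),\qquad(1-x^2)b'=\nu(xb-a).
\tag{6}
$$
Indeed, for $t=0$ these equations are (3) at the degrees $\nu$ and $-\nu$. The system is linear and is preserved by $(a(x),b(x))\mapsto(a(-x),-b(-x))$, so it holds for every $t$.

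Put $s=a+b$ and $d=a-b$. Then (6) becomes
$$
(1-x)s'=-\nu d,\qquad (1+x)d'=\nu s.
$$
Therefore
$$
\begin{aligned}
\bigl[(1+x)d^3+(1-x)s^3\bigr]'&=d^3-s^3+3\nu\,sd\,(d-s)\\
&=2(3\nu-1)b^3-6(\nu+1)a^2b,\\[4pt]
\bigl[(1-x^2)a^3\bigr]'&=3\nu a^2b-(3\nu+2)xa^3 .
\end{aligned}
$$
To eliminate $a^2b$, set
$$
W=\tfrac\nu2\bigl[(1+x)d^3+(1-x)s^3\bigr]+(\nu+1)(1-x^2)a^3 .
$$
Then
$$
W'=\nu(3\nu-1)\,b^3-(\nu+1)(3\nu+2)\,xa^3 .
\tag{7}
$$

*The coefficient of $t$ in $W$ tends to $0$ as $x\to\pm1$.* To see this, write $\Delta=P_\nu-P_{\nu-1}$ and $\Sigma=P_\nu+P_{\nu-1}$. Then $d=\Delta(x)+t\Sigma(-x)$ and $s=\Sigma(x)+t\Delta(-x)$. So the coefficient is a linear combination of
$$
(1+x)\Delta(x)^2\Sigma(-x),\qquad(1-x)\Sigma(x)^2\Delta(-x),\qquad(1-x^2)P_\nu(x)^2P_\nu(-x).
$$
Since $\Delta(1)=0$, each product has, at each endpoint, a factor that vanishes at least linearly. The other factors grow at most logarithmically. This proves the claim.

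Now integrate the coefficient of $t$ in (7) over $(-1,1)$. With $M(\nu)=\int_{-1}^1xP_\nu(x)^2P_\nu(-x)\,dx$, the result is
$$
\nu(3\nu-1)\,T(\nu-1)+(\nu+1)(3\nu+2)\,M(\nu)=0 .
$$
Both $T$ and $M$ are invariant under $\nu\mapsto-1-\nu$. This substitution gives
$$
(\nu+1)(3\nu+4)\,T(\nu+1)+\nu(3\nu+1)\,M(\nu)=0 .
$$
Eliminating $M(\nu)$, we obtain
$$
(\nu+1)^2(3\nu+2)(3\nu+4)\,T(\nu+1)=\nu^2(3\nu-1)(3\nu+1)\,T(\nu-1).
\tag{8}
$$

### Step 3. Liouville's theorem

From $\Gamma(z+1)=z\Gamma(z)$,
$$
\frac{G(\nu+1)}{G(\nu-1)}=\frac{(\nu+1)^2(3\nu+2)(3\nu+4)}{144},\qquad
\frac{G(-\nu)}{G(-\nu-2)}=\frac{\nu^2(3\nu-1)(3\nu+1)}{144}.
$$
Thus (8) says that the meromorphic function
$$
R(\nu)=T(\nu)\,G(\nu)\,G(-1-\nu)
$$
satisfies $R(\nu+1)=R(\nu-1)$.

The function $G$ has no poles in $\operatorname{Re}\nu>-\frac53$. So $R$ has no poles in the period strip $-\frac32\le\operatorname{Re}\nu\le\frac12$, and is therefore entire.

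Stirling's formula gives $|\Gamma(\sigma+iy)|\sim\sqrt{2\pi}\,|y|^{\sigma-1/2}e^{-\pi|y|/2}$ as $|y|\to\infty$, uniformly for bounded $\sigma$. Applied to the eight gamma factors, it shows that in the strip
$$
G(\nu)G(-1-\nu)=O\bigl(|\operatorname{Im}\nu|^2e^{-2\pi|\operatorname{Im}\nu|}\bigr)
\qquad(|\operatorname{Im}\nu|\to\infty).
$$
By (5) and periodicity, $R(\nu)=O(1+|\nu|^2)$ on all of $\mathbb C$. By Liouville's theorem $R$ is a polynomial. Being periodic, it is constant.

The reflection formula gives $G(0)=\pi/3$ and $G(-1)=2\pi^2/\sqrt3$. Since $T(0)=2$, the constant is $R(0)=4\pi^3/(3\sqrt3)$. This proves (2) for every $\nu$, because both sides of (2) are entire.

### Agreement of the two forms

Put $h=\nu/2$. The triplication and reflection formulas give
$$
\frac{\Gamma(3h+1)}{\Gamma(3h+\frac32)}
=\frac{\Gamma(h+\frac13)\Gamma(h+\frac23)\Gamma(h+1)}{\sqrt3\,\Gamma(h+\frac12)\Gamma(h+\frac56)\Gamma(h+\frac76)},
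$$
$$
1+2\cos\pi\nu=4\sin\pi(h+\tfrac13)\,\sin\pi(h+\tfrac23)
=\frac{4\pi^2}{\Gamma(h+\frac13)\Gamma(h+\frac23)\Gamma(\frac13-h)\Gamma(\frac23-h)} .
$$
Also $G(-1-\nu)=\Gamma(\frac12-h)^2\Gamma(\frac13-h)\Gamma(\frac23-h)$. Substituting these turns the right side of (1) into the right side of (2). ∎

## 3. Proof of Theorem 2

Let $\nu\notin\mathbb Z$. We use the following standard facts about $P_\nu$ and the Legendre function of the second kind $Q_\nu$ [11, §§3.2, 3.3.1; 10, §15.8(ii)].

- The function $Q_\nu(z)$ is holomorphic off $(-\infty,1]$. For $|z|>1$ it equals $z^{-\nu-1}$ times a convergent power series in $z^{-2}$.
- For $\pm\operatorname{Im}z>0$, one has $\frac2\pi\sin(\pi\nu)\,Q_\nu(z)=e^{\mp i\pi\nu}P_\nu(z)-P_\nu(-z)$.
- The function $P_\nu(z)$ grows at most logarithmically as $z\to-1$ in its cut plane.

Consider
$$
H(z)=-\frac{4\sin^2\pi\nu}{\pi^2}\,Q_\nu(z)\,Q_{-1-\nu}(z).
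$$
(The analogous product on $(-1,1)$ appears in Zhou's second proof [1, §4].)

In this product the powers $z^{-\nu-1}$ and $z^\nu$ combine to $z^{-1}$. So $H$ extends holomorphically to $\mathbb C\setminus[-1,1]$ and vanishes at infinity. For $\pm\operatorname{Im}z>0$,
$$
\begin{aligned}
H(z)&=\bigl(e^{\mp i\pi\nu}P_\nu(z)-P_\nu(-z)\bigr)\bigl(e^{\pm i\pi\nu}P_\nu(z)+P_\nu(-z)\bigr)\\
&=P_\nu(z)^2-P_\nu(-z)^2\mp2i\sin(\pi\nu)\,P_\nu(z)P_\nu(-z).
\end{aligned}
\tag{9}
$$
In particular, $H$ grows at most like the square of a logarithm at the points $\pm1$. We may therefore shrink the contour in Cauchy's formula onto $[-1,1]$:
$$
H(z)=\frac1{2\pi i}\int_{-1}^1\frac{H(\xi+i0)-H(\xi-i0)}{\xi-z}\,d\xi
=\sin(\pi\nu)\int_{-1}^1\frac{2P_\nu(\xi)P_\nu(-\xi)}{\pi(z-\xi)}\,d\xi .
$$
Average the boundary values at $z=x+i0$ and $z=x-i0$. By (9), the left side gives $P_\nu(x)^2-P_\nu(-x)^2$. By the Sokhotski–Plemelj formula, the integral on the right becomes its principal value. ∎

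## 4. Proof of Theorem 3

The argument is the elementary counterpart of the ideal-triangle relation for periods of modular forms, which is used in [6].

Put $L(m)=\frac\pi2P_{-1/2}(1-2m)$, so that $L(k^2)=K$ and $L(1-k^2)=K'$. This function is holomorphic off $[1,\infty)$. It grows logarithmically at $1$ and is $O(|m|^{-1/2}\log|m|)$ at infinity [10, §15.8(ii)].

For $0<k<1$, the classical imaginary-modulus, reciprocal-modulus and Landen transformations [10, §§19.7(i), 19.8(ii)] read
$$
L(1-k^{-2})=kK',\qquad L(k^{-2}\pm i0)=k(K\pm iK'),\qquad K\!\left(\tfrac{1-k}{1+k}\right)=\tfrac{1+k}2K' .
\tag{10}
$$

Let $C(u,v)$ be a homogeneous cubic polynomial. By the bounds above and Cauchy's theorem in the upper half-plane, the integral of $C(L(m),L(1-m))$ along $\mathbb R+i0$ is zero. Substitute $m=k^2$ on $(0,1)$, $m=k^{-2}$ on $(1,\infty)$, and $m=1-k^{-2}$ on $(-\infty,0)$. By (10),
$$
\int_0^1\bigl[k\,C(K,K')+C(K+iK',K')+C(K',K-iK')\bigr]\,dk=0 .
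$$

Write $A=\int K'^3$, and take $C=u^3$ and then $C=u^2v$. The imaginary parts give
$$
\int K^2K'=\frac A3,\qquad\int KK'^2=\frac A2 .
$$
The real parts then give
$$
\int(1+k)K^3=3\cdot\frac A2-A=\frac A2,\qquad
\int kK^2K'=A-\frac A3-\frac A2=\frac A6 .
\tag{11}
$$

Next substitute $k\mapsto\frac{1-k}{1+k}$ in $\int K^3$. By (10),
$$
4\int K^3=\int(1+k)K'^3=A+\int kK^3,
$$
where the last step uses $k\mapsto\sqrt{1-k^2}$. Together with the first equation in (11), this gives $\int K^3=3A/10$ and $\int kK^3=A/5$.

Finally, the substitution $x=1-2k^2$ and Theorem 1 at $\nu=-\frac12$ give
$$
\frac{32}{\pi^3}\int kK^2K'=T(-\tfrac12)=\frac{\pi\,\Gamma(\frac14)^2}{3\,\Gamma(\frac34)^6}=\frac{\Gamma(\frac14)^8}{24\pi^5}.
$$
By (11), $A=\Gamma(\frac14)^8/(128\pi^2)$. ∎
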